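# Logarithmic distortion of separated nets in displacement classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dymond and Kaluža proved that, for $d\ge2$ and every unbounded, increasing, concave function $\phi$, the $\phi$-displacement class of $\mathbb Z^d$ contains separated nets which are not bilipschitz equivalent to $\mathbb Z^d$. We determine, up to a power, how much distortion such nets can force. Every net in the class admits a bijection onto $\mathbb Z^d$ whose bilipschitz constant at radius $R$ is $O((\log\phi(R))^{3+\varepsilon})$. For some net in the class, every bijection has constant $\Omega((\log\phi(R))^{1/2-\varepsilon})$. In particular, every separated net is $\omega$-regular for $\omega(t)=t(\log\frac1t)^{3+\varepsilon}$, which replaces the Hölder modulus in McMullen's theorem by a logarithmic one. The same modulus suffices for the prescribed Jacobian equation with a density bounded above and below. These results disprove two conjectures of Dymond and Kaluža.

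## 1 Introduction

This paper relates two measures of the quality of a bijection between separated nets: how far it moves points and how much it distorts distances. A *separated net* is a set $X\subseteq\mathbb R^d$ whose distinct points are at distances bounded away from zero and for which $\operatorname{dist}(\cdot,X)$ is bounded. We assume throughout that $d\ge2$.

**Definition 1.1** ([DK2]). For a bijection $f\colon X\to Y$ of separated nets, let $\operatorname{disp}_R(f)$ be the maximum of $|f(u)-u|$ over $u\in X\cap B(0,R)$. Given an increasing, concave $\phi\colon(0,\infty)\to(0,\infty)$, the nets are *$\phi$-displacement equivalent* if some such $f$ satisfies $\operatorname{disp}_R(f)\in O(\phi(R))$.

For bounded $\phi$ this is bounded displacement equivalence, which implies bilipschitz equivalence. For $\phi(R)=R$ all separated nets are equivalent [DK2, Proposition 2.6]. Answering a question of Gromov, Burago and Kleiner [BK1] and McMullen [McM] found nets which are not bilipschitz equivalent to $\mathbb Z^d$. Dymond and Kaluža [DK2, Theorem 6.1] showed that for every unbounded $\phi$ the $\phi$-displacement class of $\mathbb Z^d$ meets uncountably many bilipschitz classes. See [SS] for a recent survey. The next notion grades the failure of bilipschitz equivalence.

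**Definition 1.2** ([McM], [DK1]). A *modulus of continuity* is a strictly increasing, concave function $\omega$ on an interval $(0,a_0)$ with $\omega(0+)=0$. A separated net $X$ is *$\omega$-regular* if there are a bijection $f\colon X\to\mathbb Z^d$ and $K,a>0$ such that
$$|g(u)-g(u')|\le KR\,\omega(|u-u'|/R)$$
for $g\in\{f,f^{-1}\}$, all $R>0$ and all $u,u'\in B(0,R)$ in the domain of $g$ with $0<|u-u'|<aR$. Otherwise $X$ is *$\omega$-irregular*.

McMullen [McM, Theorem 5.1] proved that each separated net is $t^\beta$-regular for some $\beta\in(0,1)$ depending on the net. In the other direction, [DK1] provides irregular nets for $t(\log\frac1t)^{\alpha_0}$, with an unspecified $\alpha_0(d)>0$. It is conjectured there that irregular nets exist exactly when $\omega$ is asymptotically smaller than every Hölder modulus.

Inoquio-Renteria and Viera [IV] obtain regularity for $t(\log\frac1t)^\alpha$, $\alpha>d$, for nets whose density in cubes of side $2^i$ converges uniformly at rate $O(1/i)$. Bhat and Dymond [BD] show that McMullen's theorem becomes false if either $f$ or $f^{-1}$ is required to be Lipschitz. To our knowledge, McMullen's has remained the best upper bound for general nets.

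### Growth of restricted bilipschitz constants.

For a bijection $f\colon X\to Y$ put
$$\operatorname{bilip}_R(f):=\max\{\operatorname{Lip}(f|_{X\cap B(0,R)}),\ \operatorname{Lip}(f^{-1}|_{Y\cap B(0,R)})\}.$$
For large $R$ let $\Lambda_\omega(R):=R\,\omega(1/R)$. This function increases, while $\Lambda_\omega(R)/R$ decreases. If $f$ witnesses $\omega$-regularity, with $a\le1$ say, then Definition 1.2 at radius $3R/a$ gives
$$\operatorname{bilip}_R(f)\in O(\Lambda_\omega(R)).\tag{1}$$
Lower bounds on $\operatorname{bilip}_R$ therefore imply irregularity. It is noted in [DK1] that the methods used there do not appear to give such bounds.

### Structure of the Paper and Main Results

Section 2 collects notation and standard tools. Sections 3 and 4 prove the upper bound.

**Theorem 1.3.** *Let $\phi$ be unbounded, increasing and concave, let $\alpha>3$, and let $X$ be $\phi$-displacement equivalent to $\mathbb Z^d$. Then there are a bijection $f\colon X\to\mathbb Z^d$ and $K>0$ such that*
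$$|g(u)-g(u')|\le K|u-u'|\,\log^\alpha\Big(e+\frac{\phi(R)}{|u-u'|}\Big)$$
*for $g\in\{f,f^{-1}\}$, all $R\ge1$ and all distinct $u,u'\in B(0,R)$ in the domain of $g$. In particular, $\operatorname{bilip}_R(f)\in O((\log\phi(R))^\alpha)$.*

The proof also yields a continuous statement. We write $\mathcal L$ for Lebesgue measure. A *density* is a measurable function $\rho$ on $\mathbb R^d$ with $0<\inf\rho\le\sup\rho<\infty$.

**Theorem 1.4.** *For every density $\rho$ and $\alpha>3$ there are a homeomorphism $\Phi$ of $\mathbb R^d$ and $K>0$ such that $\Phi_\sharp(\rho\mathcal L)=\mathcal L$ and*
$$|g(z)-g(z')|\le K|z-z'|\,\log^\alpha\Big(e+\frac{1+|z|}{|z-z'|}\Big)\qquad\text{for } g\in\{\Phi,\Phi^{-1}\},\ z\ne z'.$$

Thus $\Phi$ is locally bi-Hölder with every exponent below one. Rivière and Ye [RY], who also prescribe boundary values, obtain some Hölder exponent for bounded densities and all exponents for continuous ones.

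Section 5 shows that a power of $\log\phi$ is necessary.

**Theorem 1.5.** *Let $\phi$ be unbounded, increasing and concave. There is a separated net $X$, $\phi$-displacement equivalent to $\mathbb Z^d$, such that every bijection $f\colon X\to\mathbb Z^d$ satisfies*
$$\operatorname{bilip}_R(f)\in\Omega\left(\sqrt{\frac{\log\phi(R)}{\log\log\phi(R)}}\right).$$

Section 6 derives three consequences. The first refutes the conjecture of [DK1] mentioned above.

**Corollary 1.6.** *Let $\omega(t)=t(\log\frac1t)^\alpha$. If $\alpha>3$, every separated net in $\mathbb R^d$ is $\omega$-regular. There is a separated net which is $\omega$-irregular for every $\alpha\in[0,\frac12)$.*

Conjecture 1.8 of [DK2] predicts that the $\phi$-displacement class of $\mathbb Z^d$ contains an $\omega$-irregular net exactly when $\Lambda_\omega(R)\in o(\phi(R))$. It is verified there for the Lipschitz modulus. That turns out to be the only case in which it holds.

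**Corollary 1.7.** *Let $\omega$ be a modulus of continuity with $\omega(t)/t$ unbounded. There is an increasing, concave $\phi$ with $\Lambda_\omega(R)\in o(\phi(R))$ such that every net $\phi$-displacement equivalent to $\mathbb Z^d$ is $\omega$-regular.*

Finally, we recover [DK2, Theorem 6.1] with nets that are distinguished by their rates of distortion. We also extend the three distinct notions of regularity found in [DK2] to a continuum.

**Corollary 1.8.** *For every unbounded, increasing, concave $\phi$, the $\phi$-displacement class of $\mathbb Z^d$ meets continuum many bilipschitz classes. Moreover, for $\omega_\theta(t)=t\exp((\log\log\frac1t)^\theta)$, the set of $\omega_\theta$-regular nets is strictly increasing in $\theta\in(0,1)$.*

We do not determine the critical exponent in Corollary 1.6, which lies in $[\frac12,3]$.

## 2 Preliminaries and Notation.

**Notation.** Balls $B(z,r)$ are closed, and $\#A$ is the cardinality of $A$. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. In Section 3 the constants depend only on $d$, $\alpha$ and the bounds for $\rho$. In Sections 4 and 6 they may also depend on the given nets and functions.

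Points are written $z=(x,y)\in\mathbb R^{d-1}\times\mathbb R$, and the $x$-directions are called *horizontal*. For a kernel $\psi$ put $\psi_r(z):=r^{-d}\psi(z/r)$. We fix $\alpha>3$ and set
$$m(\delta,r):=\delta\log^\alpha(e+r/\delta),\qquad m(0,r):=0.$$
Then $m(\delta',r')\lesssim m(\delta,r)$ whenever $\delta'\lesssim\delta$ and $r'\lesssim r$. Positive concave functions satisfy $\phi(CR)\le C\phi(R)$ for $C\ge1$.

**Scale functions.** A *scale function* is a $\frac1{100}$-Lipschitz function $\ell\colon\mathbb R^d\to(0,\infty)$. Write $\ell_p:=\ell(p)$ and fix a maximal set $P$ such that $|p-q|\ge\frac12\min\{\ell_p,\ell_q\}$ for distinct $p,q\in P$. The balls $B(p,\ell_p/2)$ cover $\mathbb R^d$.

Call $p,q\in P$ *neighbours* if $B(p,10\ell_p)$ meets $B(q,10\ell_q)$. In that case $\ell_p\approx\ell_q$, so by a volume comparison each $p$ has boundedly many neighbours. Normalising bump functions, we fix a smooth partition of unity $(\chi_p)_{p\in P}$ with
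$$\operatorname{supp}\chi_p\subseteq B(p,\ell_p),\qquad|\nabla\chi_p|\lesssim1/\ell_p,\qquad\chi_p\gtrsim1\text{ on }B(p,\ell_p/2).$$

**Probability.** We use two standard results; see [AS].

*Azuma's inequality.* Let $Z$ be a bounded function of a sequence of independent random variables. Suppose the increments of its Doob martingale are bounded by numbers $b_n$ with $\sum b_n^2\le B$. Then $\mathbb E\,e^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2B/2}$ for all real $\lambda$. Hence any $N$ such functions satisfy
$$\mathbb E\max|Z-\mathbb EZ|\le\sqrt{2B\log(2N)}.\tag{2}$$

*The Lovász local lemma.* Suppose each of finitely many events has probability at most $1/(e(D+1))$ and is mutually independent of all but at most $D$ of the others. Then with positive probability none of them occurs.

**Mappings.** We also use the following.

*Moser's method* [Mo]. Suppose a smooth positive $\rho_t$ and a smooth vector field $v_t$ of at most linear growth satisfy $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$. Then the flow of $v$ from time $s$ to time $t$ pushes $\rho_s\mathcal L$ to $\rho_t\mathcal L$.

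*The Hall–Rado theorem* [Ra], in the form used in [McM] and [BK2]. Given two locally finite partitions of $\mathbb R^d$ into bounded sets of measure one, there is a bijection between them which pairs intersecting sets.

*Kirszbraun's theorem* [Ki]. An $L$-Lipschitz mapping from a subset of $\mathbb R^d$ to $\mathbb R^d$ has an $L$-Lipschitz extension to $\mathbb R^d$.

## 3 Smoothing a density by a random shear.

This section proves the main step towards the upper bounds.

**Proposition 3.1.** *Let $\rho$ be a density and $\ell$ a scale function. There are a smooth density $\sigma$ with $|\nabla\sigma|\lesssim1/\ell$ and a homeomorphism $F$ of $\mathbb R^d$ with $F_\sharp(\rho\mathcal L)=\sigma\mathcal L$, such that $g=F$ and $g=F^{-1}$ satisfy*
$$|g(z)-z|\lesssim\ell(z),\qquad\ell(g(z))\approx\ell(z),\qquad|g(z)-g(z')|\lesssim m(|z-z'|,\ell(z)).\tag{3}$$

The proof has two ingredients. It is known that a density whose oscillations are summable over scales is the Jacobian of a bilipschitz mapping [RY], [BK2], [ACG]. The first ingredient, Lemma 3.5, says that only the *horizontal* oscillations of local averages need to be summable. This is analogous to partial Schauder estimates [DoK]. We prove it by following Moser's flow along mollifications of the density, as Kim and Milman [KM] do along the heat flow.

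The second ingredient, Lemma 3.4, says that every density acquires this property once its horizontal layers have been slid by a suitable random function of the height. This function need only be slightly rougher than Lipschitz. The smoothing effect of averaging along a random path is familiar from regularisation by noise [Da], [CG].

**Construction 3.2.** Put $a_i:=i^{\alpha-1}$ and $\vartheta(y):=\max\{0,1-|y|\}$. For $p\in P$, $i\ge1$ and $n\in\mathbb Z$, let $\xi_{p,i,n}$ be independent horizontal random vectors. Their common law has a fixed smooth probability density supported in the unit ball of $\mathbb R^{d-1}$. We call $i$ the *generation* of $\xi_{p,i,n}$. Define
$$W_p(y):=\sum_{i\ge1}2^{-i}\sum_{n\in\mathbb Z}\vartheta(2^ia_iy-n)\,\xi_{p,i,n},\qquad S(z):=z+\kappa\sum_{p\in P}\chi_p(z)\,\ell_p\,W_p(y/\ell_p).$$
Since $|W_p|\le1$, we can fix $\kappa=\kappa(d)>0$ so that $|S(z)-z|\le\ell(z)/2$ and $S-\mathrm{id}$ is $\frac12$-Lipschitz in $x$. Thus $S$ maps every horizontal hyperplane onto itself and is $2$-bilipschitz there. This holds for all values of the $\xi_{p,i,n}$ in the unit ball.

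Define $\rho^p$ by $\rho^p\mathcal L=S_\sharp(\chi_p\rho\mathcal L)$. It is supported in $B(p,2\ell_p)$. By Fubini's theorem, $\tilde\rho:=\sum_p\rho^p$ satisfies $\tilde\rho\approx1$ almost everywhere.

**Lemma 3.3.** *Both $S$ and $S^{-1}$ satisfy (3).*

*Proof.* The first two assertions follow from $|S(z)-z|\le\ell(z)/2$. Splitting the sum at $i\approx\log(e+1/|y-y'|)$ gives
$$|W_p(y)-W_p(y')|\le2\sum_i\min\{2^{-i},a_i|y-y'|\}\lesssim m(|y-y'|,1).$$
If $|z-z'|\le\ell(z)$, boundedly many $p$ contribute to $S(z)-S(z')$, all with $\ell_p\approx\ell(z)$. The third assertion for $S$ follows in this case. If $|z-z'|>\ell(z)$, it follows from the first assertion.

For the inverse, let $\zeta=S(x,y)$ and $\zeta'=S(x',y')$. Then $|y-y'|\le|\zeta-\zeta'|$ and
$$|x-x'|\le2|S(x,y')-\zeta'|\le2|S(x,y')-S(x,y)|+2|\zeta-\zeta'|\lesssim m(|\zeta-\zeta'|,\ell(\zeta)).\qquad\square$$

Fix a smooth kernel $\eta\ge0$ of integral one which is supported in $B(0,1)$, positive on $B(0,\frac12)$ and even in each coordinate. Let $\Psi$ be the finite family of kernels
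$$\partial_h\eta,\qquad z_h\eta,\qquad\partial_h(z_b\eta),\qquad\partial_b(z_h\eta)\qquad(1\le h<d,\ 1\le b\le d).$$
Each member of $\Psi$ is either a horizontal derivative or odd in a horizontal coordinate. It therefore has integral zero over every horizontal hyperplane.

Fix $p\in P$. A *test of level $j\ge1$* is a triple $\tau=(\psi,t,w)\in\Psi\times[2^{-j},2^{1-j}]\times\mathbb R^d$. Its value is
$$Z_\tau:=(\rho^p*\psi_{t\ell_p})(w).$$
A *chain* is a sequence of tests $\tau_j=(\psi^j,t_j,w_j)$ of levels $j=1,2,\dots$ for which some point $z$ satisfies $|w_j-z|\le5\cdot2^{-j}\ell_p$ for all $j$. Put
$$M_p:=\sup_{\text{chains}}\ \sum_{j\ge1}|Z_{\tau_j}|.$$

**Lemma 3.4.** *The vectors $\xi_{p,i,n}$ can be chosen in the unit ball so that $\sup_pM_p\lesssim1$.*

*Proof.* We first show that $\mathbb EM_p\lesssim1$. After a dilation we may assume $\ell_p=1$. For a test $\tau=(\psi,t,w)$ of level $j$, put $I_\tau:=[w_d-t,w_d+t]$. Then
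$$Z_\tau=\int_{I_\tau}Z_\tau(y)\,dy,\qquad Z_\tau(y):=\int_{\mathbb R^{d-1}}(\chi_p\rho)(x,y)\,\psi_t(w-S(x,y))\,dx.$$
Only finitely many variables $\xi_{q,i,n}$ of each generation affect $S$ on $\operatorname{supp}\chi_p$, and for all of them $q$ is a neighbour of $p$. We reveal these variables one at a time, in order of increasing generation. The variable $\xi_{q,i,n}$ affects $Z_\tau(y)$ only when $y$ lies in the interval $I_{q,i,n}:=\operatorname{supp}\vartheta(2^ia_i\,\cdot/\ell_q-n)$, whose length is $\approx2^{-i}/a_i$.

*Step 1: two estimates on one layer.* We claim the following.

(a) Changing one variable of generation $i$ changes $Z_\tau(y)$ by $\lesssim2^{2j-i}$.

(b) If $0\le i\le j$ and $\mathcal G$ is generated by some variables of generation at most $i$, then $|\mathbb E[Z_\tau(y)\mid\mathcal G]|\lesssim2^i$.

In (a), $S$ changes by $\lesssim2^{-i}$, and $\operatorname{Lip}(\psi_t)\lesssim2^{j(d+1)}$. Both before and after the change, the integrand is supported on a set of measure $\lesssim2^{-j(d-1)}$, because $S(\cdot,y)$ is $2$-bilipschitz. The product of these three bounds gives (a).

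In (b), by the tower property, we may assume that $\mathcal G$ is generated by all variables of generation at most $i$. Let $S^i$ be obtained from $S$ by setting the later generations to zero. On $\operatorname{supp}\chi_p$ we have $|S-S^i|\lesssim2^{-i}$. So the integrand vanishes unless $|S^i(x,y)-w|\lesssim2^{-i}$. This confines $x$ to a set which is determined by $\mathcal G$ and has measure $\lesssim2^{-i(d-1)}$.

Now fix $(x,y)\in\operatorname{supp}\chi_p$. Choose $q$ with $\chi_q(x,y)\gtrsim1$ and $n$ with $\vartheta(2^{i+1}a_{i+1}y/\ell_q-n)\ge\frac12$. The coefficient of $\xi_{q,i+1,n}$ in $S(x,y)$ is then $\approx2^{-i}$. Conditionally on all other variables, the horizontal part of $S(x,y)$ therefore has a probability density with Lipschitz constant $\lesssim2^{id}$.

On a horizontal hyperplane, $\psi_t$ has integral zero, $L^1$-norm $\lesssim1/t$ and support of diameter at most $2t$. Hence $|\mathbb E[\psi_t(w-S(x,y))\mid\mathcal G]|\lesssim2^{id}$. Integrating over the set of $x$ found above proves (b).

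*Step 2: martingale increments.* Taking $i=0$ in (b) gives $|\mathbb EZ_\tau|\lesssim2^{-j}$. Use (a) when $i>j$ and (b) when $i\le j$. Revealing $\xi_{q,i,n}$ then changes the conditional expectation of $Z_\tau$ by at most
$$b^\tau_{q,i,n}:=C\,2^{j-|i-j|}\operatorname{length}(I_{q,i,n}\cap I_\tau).$$
For fixed $i$ these lengths are each $\lesssim2^{-i}/a_i$, and their sum is $\lesssim2^{-j}$. Since $a_j/a_i\le(1+|i-j|)^{\alpha-1}$, we obtain
$$\sum_{q,n}(b^\tau_{q,i,n})^2\lesssim\frac{2^{j-i-2|i-j|}}{a_i}\lesssim\frac{2^{-|i-j|/2}}{a_j}.$$

Fix $k\ge1$ and consider a signed sum $Z=\sum_{k\le j<2k}\pm Z_{\tau_j}$, where $\tau_j$ has level $j$. Then $|\mathbb EZ|\lesssim2^{-k}$. By Minkowski's inequality in $(q,n)$, the squared increment bounds for $Z$ have sum
$$\lesssim\frac1{a_k}\sum_i\Big(\sum_{k\le j<2k}2^{-|i-j|/4}\Big)^2\lesssim\frac k{a_k}.\tag{4}$$

*Step 3: the supremum over chains.* Let $M_{p,k}$ be the supremum of $\sum_{k\le j<2k}|Z_{\tau_j}|$ over all chains. Chains with $|z-p|>6$ contribute nothing. In the other chains, round $t_j$ and the coordinates of $w_j$ to multiples of $2^{-j}k^{-2}$. At level $j$ the value $Z_\tau$ is $C2^j$-Lipschitz in $(t,w)$, so the sum changes by $\lesssim1/k$.

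There are $\lesssim(4^kk^2)^d$ possibilities for the rounded point $w_{2k-1}$. Given that point, there are $\lesssim k^{2d+2}$ possibilities for each rounded test. Including the signs, we have at most $\exp(Ck\log(2k))$ sums $Z$ to consider. By (2) and (4),
$$\mathbb EM_{p,k}\lesssim k^{-1}+k^{(3-\alpha)/2}\sqrt{\log(2k)}.$$
As $\alpha>3$, summing over $k=1,2,4,\dots$ gives $\mathbb EM_p\lesssim1$.

*Step 4: all $p$ at once.* The variable $M_p$ depends only on the $\xi_{q,i,n}$ with $q$ a neighbour of $p$. Hence the events $\{M_p>K\}$ have a dependency graph of bounded degree. By Markov's inequality, the local lemma applies to every finite subfamily of them, with one constant $K\lesssim1$. So the sets $\{M_p\le K\}$ have the finite intersection property.

Each $Z_\tau$ is continuous on the compact product of the unit balls. Therefore $M_p$ is lower semicontinuous, the sets $\{M_p\le K\}$ are closed, and they have a common point. $\square$

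From now on, fix such a choice of the vectors.

**Lemma 3.5.** *There are a smooth density $\sigma$ with $|\nabla\sigma|\lesssim1/\ell$ and a bilipschitz homeomorphism $G$ of $\mathbb R^d$ such that $G_\sharp(\tilde\rho\mathcal L)=\sigma\mathcal L$, $|G(z)-z|\lesssim\ell(z)$ and $\ell(G(z))\approx\ell(z)$.*

*Proof.* For $0<t\le1$ define
$$\rho_t:=\sum_p\rho^p*\eta_{t\ell_p},\qquad J_t:=\sum_p\ell_p\,\rho^p*(z\eta)_{t\ell_p},\qquad v_t:=J_t/\rho_t.$$
The identity $\partial_r\eta_r=-\operatorname{div}[(z\eta)_r]$ gives $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$.

The terms indexed by $p$ are supported in $B(p,3\ell_p)$. Also, $\rho_t(z)$ is at least a constant times the average of $\tilde\rho$ over $B(z,t\ell(z)/4)$. It follows that
$$\rho_t\approx1,\qquad|\nabla\rho_t|\lesssim\frac1{t\ell},\qquad|v_t|\le2\ell.$$
We take $\sigma:=\rho_1$.

Put $E(z,t):=\sum_p\sum_{\psi\in\Psi}|(\rho^p*\psi_{t\ell_p})(z)|$. For $h<d$ and $b\le d$, the definition of $\Psi$ gives
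$$|\partial_h\rho_t|\lesssim\frac E{t\ell},\qquad|J_t^h|\lesssim\ell E,\qquad|\partial_hJ_t^b|+|\partial_bJ_t^h|\lesssim\frac Et.$$
By the quotient rule, every entry of $Dv_t$ other than $\partial_dv_t^d$ has absolute value $\lesssim E/t$. Thus
$$Dv_t=(\operatorname{div}v_t)\,\mathbf e_d\otimes\mathbf e_d+Q_t,\qquad\|Q_t\|\lesssim E/t.\tag{5}$$

Let $z(t)$, $0<t\le1$, be a trajectory of $v$. Since $|v_t|\le2\ell$, the function $\ell$ varies along it by a factor of at most $e^{1/50}$, and the limit $z(0)$ exists. If the trajectory meets $B(p,3\ell_p)$, then $|z(t)-z(0)|\le\frac52t\ell_p$ for all $t$. This happens for boundedly many $p$. For each of them, any tests $(\psi^j,t_j,z(t_j))$ of levels $j=1,2,\dots$ form a chain. Consequently
$$\int_0^1\|Q_t(z(t))\|\,dt\lesssim\sup_pM_p\lesssim1.\tag{6}$$

Let $Y(t)$ be the derivative, along this trajectory, of the flow from time $s>0$ to time $t$. Then $Y'=(Dv_t)Y$. Put $\Gamma(t):=\operatorname{diag}(1,\dots,1,\rho_t(z(t)))$. Since $\frac d{dt}\rho_t(z(t))=-\rho_t\operatorname{div}v_t$, the first term of (5) cancels when we differentiate $\Gamma Y$:
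$$(\Gamma Y)'=(\Gamma Q_t\Gamma^{-1})(\Gamma Y).$$
The matrices $\Gamma^{\pm1}$ are bounded. So (6) and Grönwall's inequality give $\|Y^{\pm1}\|\lesssim1$.

The flow maps $G_s$ from time $s$ to time $1$ are therefore uniformly bilipschitz. They satisfy the two required pointwise bounds and push $\rho_s\mathcal L$ to $\sigma\mathcal L$. Moreover, $\rho_s\to\tilde\rho$ in $L^1_{\mathrm{loc}}$ as $s\to0$. By the Arzelà–Ascoli theorem, $G_s$ and $G_s^{-1}$ converge locally uniformly along a sequence $s\to0$. The limit $G$ has all the stated properties. $\square$

*Proof of Proposition 3.1.* Take $F:=G\circ S$ and combine Lemmas 3.3 and 3.5. $\square$

## 4 Upper bounds on distortion.

To prove Theorems 1.3 and 1.4 it remains to remove the smooth density $\sigma$ and to pass to nets. In this section we use the scale function
$$\ell(z):=\frac{\phi(1+|z|)}{100\,\phi(1)}.$$

**Lemma 4.1.** *Let $\sigma$ be a smooth density with $|\nabla\sigma|\lesssim1/\ell$. Assume one of the following.*

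*(i) $\phi(R)=R$.*

*(ii) $\phi(R)\in o(R)$, and some measure $\pi$ on $\mathbb R^d\times\mathbb R^d$ with marginals $\sigma\mathcal L$ and $\mathcal L$ is concentrated on pairs $(z,z')$ with $|z-z'|\lesssim\ell(z)$.*

*Then there is a bilipschitz homeomorphism $H$ of $\mathbb R^d$ with $H_\sharp(\sigma\mathcal L)=\mathcal L$.*

*Proof.* In case (i), put
$$A(z):=d\int_0^1\sigma(tz)\,t^{d-1}\,dt,\qquad H(z):=A(z)^{1/d}z.$$
Then $A\approx1$ and $|z||\nabla A(z)|\lesssim1$, so $DH$ is bounded. Integration by parts gives $\det DH=A+\langle z,\nabla A\rangle/d=\sigma$. Hence $(DH)^{-1}$ is bounded too. Since $H$ maps each ray from the origin bijectively onto itself, it is the required mapping.

In case (ii), for each fixed $C$ we have $\ell(z')\approx\ell(z)$ whenever $|z-z'|\le C\ell(z)$. Define
$$c_{pq}:=\int\chi_p(z)\chi_q(z')\,d\pi,\qquad h_{pq}:=c_{pq}\left(\frac{\chi_p\sigma}{\int\chi_p\sigma}-\frac{\chi_q}{\int\chi_q}\right).$$
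Since $\sum_qc_{pq}=\int\chi_p\sigma$ and $\sum_pc_{pq}=\int\chi_q$, we have $\sum_{p,q}h_{pq}=\sigma-1$.

If $c_{pq}\ne0$, then $\ell_q\approx\ell_p$ and $h_{pq}$ is supported inside a cube with centre $p$ and side $\approx\ell_p$. These cubes, one for each such pair, have bounded overlap. Moreover, $\int h_{pq}=0$ and $|h_{pq}|+\ell_p|\nabla h_{pq}|\lesssim1$.

A smooth function $h$ of integral zero supported in the open unit cube is the divergence of a field $V$ supported in that cube, with $\|V\|_{C^1}\lesssim\|h\|_{C^1}$. To see this, fix a bump function $b$ of integral one on $(0,1)$ and put
$$h_0:=h,\qquad h_i:=b(z_1)\cdots b(z_i)\int h\,dz_1\cdots dz_i,\qquad V^i:=\int_{-\infty}^{z_i}(h_{i-1}-h_i)\,dz_i.$$
Apply this to each $h_{pq}$ after rescaling, and sum. We obtain a smooth field $V$ with $\operatorname{div}V=\sigma-1$, $|V|\lesssim\ell$ and $\|DV\|\lesssim1$.

For $t\in[0,1]$ let $\sigma_t:=(1-t)\sigma+t$. Then $\partial_t\sigma_t+\operatorname{div}V=0$, and the fields $V/\sigma_t$ are uniformly Lipschitz. Their time-one flow is the required $H$. $\square$

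If $F$ comes from Proposition 3.1 and $H$ from Lemma 4.1, then $\ell(H^{-1}(z))\lesssim\ell(z)$ by concavity of $\phi$. So $\Phi:=H\circ F$ satisfies
$$\Phi_\sharp(\rho\mathcal L)=\mathcal L,\qquad|\Phi^{\pm1}(z)-\Phi^{\pm1}(z')|\lesssim m(|z-z'|,\ell(z)).\tag{7}$$

*Proof of Theorem 1.4.* This is (7) in case (i). $\square$

*Proof of Theorem 1.3.* We pass between nets and densities as in [McM] and [BK2]. Let $(C_u)_{u\in X}$ be the Voronoi partition of $X$, with ties broken by an enumeration of $X$. Let $\rho$ be the density equal to $1/\mathcal L(C_u)$ on $C_u$.

If $\phi(R)\notin o(R)$, then $\phi(R)\approx R$ for $R\ge1$. We may then assume $\phi(R)=R$, and case (i) of Lemma 4.1 applies. Otherwise, let $f_0\colon X\to\mathbb Z^d$ witness $\phi$-displacement equivalence. By (3), the measure
$$\pi:=\sum_{u\in X}F_\sharp(\rho\mathcal L|_{C_u})\otimes\mathcal L|_{f_0(u)+[0,1)^d}$$
verifies case (ii). In both cases we obtain $\Phi$ satisfying (7).

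The sets $\Phi(C_u)$ have measure one. The Hall–Rado theorem gives a bijection $f\colon X\to\mathbb Z^d$ and points $u^*\in C_u$ with $\Phi(u^*)\in f(u)+[0,1)^d$. Thus $|u^*-u|\lesssim1$ and $|\Phi(u^*)-f(u)|\lesssim1$. For distinct $u,v\in X\cap B(0,R)$ we have $|u-v|\gtrsim1$, and so
$$|f(u)-f(v)|\lesssim1+m(|u^*-v^*|,\ell(u^*))\lesssim m(|u-v|,\phi(R)).$$
Applying (7) for $\Phi^{-1}$ at the points $\Phi(u^*)$ and $\Phi(v^*)$ gives the bound for $f^{-1}$ in the same way. $\square$

## 5 Lower bounds on distortion.

Theorem 1.5 will follow from a finite statement. In this section constants depend only on $d$. Until the end of the proof of Proposition 5.1, $o(\cdot)$ refers to $L\to\infty$.

**Proposition 5.1.** *For every sufficiently large integer $L$ there are $N\in[L,\exp(CL^2\log L)]$ and $E\subseteq\mathbb Z^d\cap B(0,N)$ with the following property. Let $X$ be a separated net which agrees with $\mathbb Z^d\cup(E+\frac12\mathbf e_1)$ on $B(0,2N)$. Then there is no bijection $f\colon X\to\mathbb Z^d$ such that $f$ is $L$-Lipschitz on $X\cap B(0,2N)$ and $f^{-1}$ is $L$-Lipschitz on $\mathbb Z^d\cap B(f(0),2LN)$.*

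The underlying principle is due to Burago and Kleiner [BK1] and McMullen [McM]; see [CN] for a discrete version. If the density oscillates along a segment, the mapping must stretch more at a smaller scale than it stretches that segment. We place oscillations near *every* segment, in every direction, so that we can work where the stretch is maximal. This gives a gain of order $1/L$ for each reduction of the scale by a fixed power of $L$.

**Construction 5.2.** Let $\varepsilon=\varepsilon(d)>0$ be a small constant, fixed below. Put $k:=\lceil L^2/\varepsilon\rceil$ and $M:=L^3$. For $1\le j\le k+1$ let
$$r_j:=M^{(2d+3)j},\qquad g_j:=r_j/M,\qquad B_j:=B(0,(k+2-j)r_{k+1}).$$
Put $w_j:=Mr_{j-1}$ for $j\ge2$, and let $N$ be the radius of $B_1$. It satisfies the stated bounds.

Let $2\le j\le k+1$. Consider each pair $a,b\in g_j\mathbb Z^d$ within distance $\sqrt d\,g_j$ of $B_j$ such that $r_j/2\le|b-a|\le3r_j$. Put $\mathbf e:=(b-a)/|b-a|$. To this pair we assign a *tube of level $j$*,
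$$T:=\{a+v+t\mathbf e+z^\perp:\ 0\le t\le|b-a|,\ z^\perp\perp\mathbf e,\ |z^\perp|\le w_j\},$$
where $v\in\mathbb Z^d\cap[0,g_j)^d$ is still to be chosen. The coordinate $t$ divides space into the *slabs* $nr_{j-1}\le t<(n+1)r_{j-1}$ of $T$. A slab is *even* or *odd* according to the parity of $n$.

Whatever the translations $v$, a cube of side $g_i$ meets $\lesssim M^{2d}$ tubes of level $i$. Each of these tubes contains $\lesssim w_i^{d-1}g_i$ lattice points of the cube. Since $w_i/g_i=M^{-2d-1}$ and $d\ge2$, together they contain $\lesssim g_i^d/M$ of its lattice points. Hence the tubes of level at most $j$ contain a proportion $\lesssim k/M=o(1)$ of the lattice points of any cube $z+[0,g_j)^d$.

Place the tubes one at a time, in order of increasing level. By averaging over $v$, we can place each tube so that only a proportion $o(1)$ of its lattice points lie in earlier tubes. Of its remaining lattice points, put into $E$ exactly those in even slabs. The resulting set has the following property.

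$(*)$ For every tube $T$, with $o(\mathcal L(T))$ exceptions, a lattice point of $T$ belongs to $E$ if and only if it lies in an even slab of $T$.

*Proof of Proposition 5.1.* Suppose such an $f$ exists. Extend $f|_{X\cap B(0,2N)}$ to an $L$-Lipschitz mapping $F$ of $\mathbb R^d$.

*Step 1: choosing a tube.* Let
$$s_j:=\max\left\{\frac{|F(b)-F(a)|}{|b-a|}:\ a,b\in B_j,\ |b-a|\ge r_j\right\}.$$
Then $L\ge s_1\ge\dots\ge s_{k+1}\ge1/L$. Choose $j\ge2$ with $s_{j-1}-s_j\le L/k\le\varepsilon/L$, and write $s:=s_{j-1}$ and $r:=r_{j-1}$.

By subdividing a maximising segment, we find a pair $a_0,b_0$ attaining $s_j$ with $r_j\le|b_0-a_0|\le2r_j$. Let $\mathbf u$ be the unit vector in the direction of $F(b_0)-F(a_0)$. Let $T$ be the tube assigned to nearest points $a,b\in g_j\mathbb Z^d$, with direction $\mathbf e$ and volume $V$. Put
$$\lambda:=4Lsr,\qquad\gamma:=\frac1{200L},\qquad h(z):=s\langle z,\mathbf e\rangle-\langle F(z),\mathbf u\rangle.$$
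Then $4r\le\lambda\le4L^2r=o(w_j)$, and the $\lambda$-neighbourhood of $T$ lies in $B_{j-1}$.

Suppose $z,z'\in B_{j-1}$ and $z'-z=t\mathbf e+z^\perp$, with $z^\perp\perp\mathbf e$ and $t\ge r$. The definition of $s$ gives
$$h(z')-h(z)\ge st-s|z'-z|\ge-\frac{s|z^\perp|^2}{2t}.\tag{8}$$

*Step 2: most points are stretched almost maximally.* Suppose $a',b'$ lie within $Cg_j$ of $a_0,b_0$ respectively. Then, for large $L$,
$$h(b')-h(a')\le(s-s_j)|b_0-a_0|+C'Lg_j\le\frac{3\varepsilon r_j}L\le\frac{6\varepsilon}L|b-a|.$$
For $t\in\{r,\lambda\}$ put $D_t(z):=h(z+t\mathbf e)-h(z)$. The integral of $D_t$ along an axial segment of $T$ telescopes to $t$ times an average of such differences $h(b')-h(a')$. Therefore $\int_TD_t\le6\varepsilon tV/L$. The same bound holds for $D_t(\cdot-t\mathbf e)$. These functions are $4L$-Lipschitz, and by (8) they are non-negative on $T$.

Call $z\in X\cap T$ *good* if
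$$D_r(z)\le\gamma r,\qquad D_\lambda(z)\le\gamma\lambda,\qquad D_\lambda(z-\lambda\mathbf e)\le\gamma\lambda.$$
If $z$ is not good, one of the three functions exceeds half its threshold throughout $B(z,\frac14)$. These balls have disjoint interiors, and all but $o(V)$ of them lie in $T$. By Markov's inequality, at most $C\varepsilon V+o(V)$ points of $X\cap T$ are not good, with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that this is at most $V/10$ for large $L$.

*Step 3: translating the image.* Let $W$ be a lattice point nearest to $sr\mathbf u$. For a good point $z$ define
$$z':=f^{-1}(f(z)+W),\qquad z'-z=\beta\mathbf e+z^\perp,\quad z^\perp\perp\mathbf e.$$
We claim that $|\beta-r|\le r/20$. All image points used below lie in $B(f(0),2LN)$. First, $|z'-z|\le L|W|\le\lambda/2$. In particular $z'\in B_{j-1}$ and $F(z')=f(z')$.

The vector $A:=F(z+r\mathbf e)-F(z)$ satisfies $|A|\le sr$ and $\langle A,\mathbf u\rangle\ge(s-\gamma)r$. Hence $|A-sr\mathbf u|^2\le2s\gamma r^2$. So a lattice point $z''$ nearest to $z+r\mathbf e$ satisfies $|f(z'')-f(z')|\le r\sqrt{2s\gamma}+CL$. Applying $f^{-1}$ gives
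$$|z^\perp|\le Lr\sqrt{2s\gamma}+CL^2\le2Lr\sqrt{s\gamma},$$
where we used $L\sqrt{s\gamma}\gtrsim1$ and $L^2=o(r)$. Thus $|z^\perp|^2\le L\gamma r\lambda$.

Now apply (8) to the pairs $(z',z+\lambda\mathbf e)$ and $(z-\lambda\mathbf e,z')$. Both have axial separation at least $\lambda/2$. Since $z$ is good, we obtain
$$|h(z')-h(z)|\le\gamma\lambda+\frac{s|z^\perp|^2}\lambda\le5L\gamma sr=\frac{sr}{40}.$$
On the other hand, $h(z')-h(z)=s\beta-\langle W,\mathbf u\rangle$ differs from $s(\beta-r)$ by at most $\sqrt d$. Hence $|\beta-r|\le r/40+\sqrt d\,L\le r/20$, as claimed.

*Step 4: counting.* As $L\to\infty$, we have $r\to\infty$ and the number of slabs meeting $T$ tends to infinity. So the number of lattice points in each region below equals its volume up to $o(V)$.

By $(*)$, the even slabs contain $(1+o(1))V$ points of $X\cap T$. At least $(\frac9{10}-o(1))V$ of these are good. The injection $z\mapsto z'$ sends those good points to points of $X$ within $\lambda$ of $T$ and within $r/20$ of an odd slab.

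We count the available targets. There are $o(V)$ of them outside $T$. By $(*)$, there are $(\frac12+o(1))V$ in the odd slabs inside $T$. The rest lie in a part of $T$ of volume $(\frac1{20}+o(1))V$, which holds at most $(\frac1{10}+o(1))V$ points of $X$. The total is at most $(\frac35+o(1))V$, a contradiction. $\square$

*Proof of Theorem 1.5.* As in [DK2, Section 6], we modify $\mathbb Z^d$ in widely spaced regions without changing the number of points in each. For large $R$ put
$$\mu(R):=\sqrt{\log\phi(R)/\log\log\phi(R)}.$$
For large $n$ let $L_n:=\lfloor c\mu(2^n)\rfloor$, and take $N_n$ and $E_n$ from Proposition 5.1. If $c=c(d)$ is small, then $N_n\le\sqrt{\phi(2^n)}\in o(2^n)$. So the balls $U_n:=B(2^n\mathbf e_1,4N_n)$ are pairwise disjoint for $n\ge n_0$.

For each $n\ge n_0$, add the set $2^n\mathbf e_1+E_n+\frac12\mathbf e_1$ to $\mathbb Z^d$. Then remove $\#E_n$ lattice points with odd first coordinate from $U_n\setminus B(2^n\mathbf e_1,2N_n)$; a volume comparison shows that there are enough of them. The resulting set $X$ is $\frac12$-separated and contains $2\mathbb Z\times\mathbb Z^{d-1}$.

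We have $\#(X\cap U_n)=\#(\mathbb Z^d\cap U_n)$. Matching points arbitrarily inside each $U_n$ moves them by at most $8N_n\lesssim\phi(2^{n-1})$. Hence $X$ is $\phi$-displacement equivalent to $\mathbb Z^d$.

Let $f\colon X\to\mathbb Z^d$ be a bijection and let $R$ be large. Choose $n$ maximal with $2^n\le R/\log\phi(R)$. By concavity, $\phi(2^n)\ge\phi(R)/(2\log\phi(R))$, so $L_n\approx\mu(R)$. Suppose that $\operatorname{bilip}_R(f)\le L_n$. We have $U_n\subseteq B(0,R)$ and
$$|f(2^n\mathbf e_1)|+2L_nN_n\le|f(0)|+3L_n2^n<R.$$
After a translation, this contradicts Proposition 5.1. Thus $\operatorname{bilip}_R(f)>L_n\approx\mu(R)$ for all large $R$. $\square$

## 6 Consequences for $\omega$-regularity of separated nets.

We first restate Theorem 1.3 in terms of moduli of continuity.

**Lemma 6.1.** *Let $\phi$ be unbounded, increasing and concave, and suppose $(\log\phi(R))^\alpha\in O(\Lambda_\omega(R))$ for some $\alpha>3$. Then every net $\phi$-displacement equivalent to $\mathbb Z^d$ is $\omega$-regular.*

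*Proof.* Take $f$ from Theorem 1.3 and let $\delta=|u-u'|<aR$, where $a$ is small. Since $\delta\gtrsim1$, we have $R\ge1$, and concavity gives $\phi(R)/\delta\lesssim\phi(R/\delta)$. Therefore
$$m(\delta,\phi(R))\lesssim\delta(\log\phi(R/\delta))^\alpha\lesssim\delta\Lambda_\omega(R/\delta)=R\,\omega(\delta/R).\qquad\square$$

*Proof of Corollary 1.6.* Take $\phi(R)=R$, for which all nets are displacement equivalent. The first assertion is Lemma 6.1. The second follows from Theorem 1.5 and (1). $\square$

*Proof of Corollary 1.7.* The function $\Lambda=\Lambda_\omega$ is defined on some interval $[T_0,\infty)$. It tends to infinity and lies in $o(R)$. Put
$$\phi(R):=\inf_{T\ge T_0}\Lambda(T)^2(1+R/T).$$
This function is positive, increasing and concave, and $\phi(R)\le2\Lambda(R)^2$ for $R\ge T_0$.

The monotonicity properties of $\Lambda$ give $\Lambda(R)\le\Lambda(T)(1+R/T)$. Splitting the infimum at any $T_1>T_0$, we obtain
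$$\frac{\phi(R)}{\Lambda(R)}\ge\min\left\{\Lambda(T_1),\ \frac{\Lambda(T_0)^2R}{T_1\Lambda(R)}\right\}.$$
Letting $R\to\infty$ and then $T_1\to\infty$ shows that $\Lambda(R)\in o(\phi(R))$. Since $(\log\phi(R))^4\in O(\Lambda(R))$, Lemma 6.1 completes the proof. $\square$

*Proof of Corollary 1.8.* For $\theta\in(0,1)$ let $g_\theta(s):=\exp((\log s)^\theta)$. As $s\to\infty$ we have $0<g_\theta'\to0$ and $g_\theta''/g_\theta'\to0$. Differentiating twice shows that $\omega_\theta$ is a modulus of continuity near $0$. It also shows that $u\mapsto\exp(g_\theta(\log u))$ is increasing and concave on some interval $[C_\theta,\infty)$. Hence
$$\phi_\theta:=\exp\big(g_\theta(\log(\phi+C_\theta))\big)$$
is unbounded, increasing and concave, and lies in $O(\phi)$.

Let $X_\theta$ be the net given by Theorem 1.5 for $\phi_\theta$. It is $\phi$-displacement equivalent to $\mathbb Z^d$. Every bijection $X_\theta\to\mathbb Z^d$ has $\operatorname{bilip}_R\in\Omega((\log\phi_\theta(R))^{1/3})$. By Theorem 1.3, some bijection has $\operatorname{bilip}_R\in O((\log\phi_\theta(R))^4)$.

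The latter property passes to bilipschitz equivalent nets, because $\operatorname{bilip}_R(f\circ b)\lesssim\operatorname{bilip}_{CR}(f)$ for a bilipschitz bijection $b$ and large $R$. If $\theta<\theta'$, every power of $\log\phi_\theta$ lies in $o(\log\phi_{\theta'})$. So the nets $X_\theta$ are pairwise bilipschitz non-equivalent.

Finally, take $\phi(R)=R$, so that $\log\phi_\theta(R)\approx\Lambda_{\omega_\theta}(R)$. By Lemma 6.1, $X_\theta$ is $\omega_{\theta'}$-regular for every $\theta'>\theta$. By (1), it is $\omega_{\theta'}$-irregular for every $\theta'<\theta$. $\square$
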